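\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\succsim^{\ast}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cco}{\overline{\operatorname{co}}\,}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}\par\smallskip\noindent\textit{Proof of the Step} }

\begin{document}

\title{Decisions under Model Misspecification:\\ A Short Proof of the Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerreia-Vioglio, Hansen, Maccheroni and Marinacci characterize the preferences of a decision maker who posits a set of probabilistic models and distrusts all of them. We give a short proof of their theorem. The penalty functions are written down at the outset, as support functions of upper contour sets, and the representation is read off from one separation argument. No result on variational preferences or niveloids is used. The same steps give the companion theorem in which the set of models varies. An example shows that a restriction on the state space cannot be avoided.
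\end{abstract}

\noindent\textbf{\textit{JEL codes---}} C65, D81

\bigskip

\textit{Frustra fit per plura}

\textit{quod potest fieri per pauciora.}\footnote{``It is pointless to do with more what can be done with fewer.'' A maxim used by William of Ockham.}

\section{Introduction}

A policy maker may have several models at hand and believe that each is only an approximation. Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2022, henceforth CHMM) ask how she should choose.\footnote{Statements, numbering and comparisons refer to the June 2022 version. The journal version (Cerreia-Vioglio et al., 2025) treats the case of a single set of models in Section B.4.2 of its Online Appendix.} In the manner of Gilboa et al.\ (2010), they give her two preferences: a possibly incomplete dominance relation $\D$ and a cautious completion $\succsim$ that guides choice. The purpose of this paper is to prove their representation theorem by elementary means.

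\paragraph{Criterion}
Let $Q$ be the set of posited, or \emph{structured}, models. The theorem attaches to each $q\in Q$ an evaluation
\[
\min_{p\in\Delta}\left\{\int u(f)\,dp+c(p,q)\right\}
\]
of the act $f$, where $c(p,q)$ penalizes the alternative model $p$. Dominance is unanimity among these evaluations, and choice follows the lowest of them. The difficulty is to produce penalties that describe an incomplete relation and whose lower envelope is attained, is convex and lower semicontinuous, and vanishes exactly on $Q$.

\paragraph{Penalties first}
The only proof we know of is the authors' own, and it reaches the penalties last. It develops a theory of ``convex niveloidal'' relations, builds utility functionals for them, proves that these are concave niveloids, normalizes and compares them, and then appeals to duality. This takes eleven auxiliary results (Lemmas 3--10, Propositions 12--13 and Corollary 2). These draw in turn on earlier work, including the representation theorem of Maccheroni et al.\ (2006).

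We begin at the other end. Identify acts with their utility profiles and, for a benchmark profile $\psi$, set
\[
c_{\psi}(p)=\sup\left\{-\int\eta\,dp:\eta\D\psi\right\}
\]
This function is visibly convex and lower semicontinuous. One separation argument gives
\[
\min_{p\in\Delta}\left\{\int\varphi\,dp+c_{\psi}(p)\right\}\geq t\iff\varphi\D\psi+t
\]
and this equivalence replaces the whole intermediate theory. Unanimity is then a restatement of transitivity. A penalty with minimum zero has a benchmark dominated by the constant $0$, so $c_0$ is the least such penalty and the lower envelope is $c_0$ itself. Caution says that choice is governed by $c_0$.

\paragraph{Antecedents}
The formula for $c_\psi$ is the one by which F\"ollmer and Schied (2002) obtain a penalty from the acceptance set of a convex risk measure. The separation argument is the usual one for that formula, and it also underlies the duality between benefit and expenditure functions in Luenberger (1992). We give it in full. Using one utility for each upper contour set is a standard device for incomplete preferences (see Evren and Ok, 2011).\footnote{Nascimento and Riella (2011) obtain incomplete variational representations for lotteries over acts on a finite state space. Munari (2020) uses support functions to represent the preorders induced by set-valued risk measures.}

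Our largest debt is to CHMM. The functionals that our penalties generate turn out to be theirs. They observed that the one with benchmark $0$ is the least, and that the family can be labelled by $Q$ through a cardinality argument. Our treatment of caution (which goes back to Gilboa et al., 2010), of null events, of unique nullity and of varying sets of models also adapts theirs. What we add is a direct route to these objects, a self-contained proof of the converse, and the example of Proposition \ref{pro:large}.

\section{Preliminaries}

\subsection{Mathematics}\label{sec:math}

\paragraph{Basic notions}
Let $\Sigma$ be a $\sigma$-algebra on a set $S$, and let $B_0$ be the space of simple measurable real functions with the supnorm. Real numbers double as constant functions. The set $\Delta$ of finitely additive probabilities carries the weak* topology, in which it is compact, and $\Delta^\sigma$ is its countably additive part. We write $\ip{\varphi}{p}=\int\varphi\,dp$. Each nonzero positive linear functional on $B_0$ is a positive multiple of some $\ip{\cdot}{p}$ with $p\in\Delta$. For a non-empty $Q\subseteq\Delta$, the set $\Delta^{\ll}(Q)$ consists of the $p\in\Delta$ that vanish on every event that is null for all $q\in Q$. The cardinality of $\R$ is $\mathfrak{c}$.

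Let $\gamma:\Delta\to(-\infty,\infty]$ be lower semicontinuous, with $\dom\gamma=\{\gamma<\infty\}$ non-empty. Define $I_\gamma:B_0\to\R$ by
\[
I_\gamma(\varphi)=\min_{p\in\Delta}\{\ip{\varphi}{p}+\gamma(p)\}
\]
By inspection, $I_\gamma$ is monotone and concave, and $I_\gamma(\varphi+t)=I_\gamma(\varphi)+t$ for $t\in\R$. Hence it is $1$-Lipschitz. We call $\gamma$ \emph{grounded} if $\min\gamma=0$, that is, if $I_\gamma(0)=0$.

\paragraph{Statistical distances}
Fix a compact $Q\subseteq\Delta^\sigma$. A function $c:\Delta\times Q\to[0,\infty]$ is a \emph{variational pseudo-statistical distance} if:
\begin{enumerate}
\item[(a)] every $c(\cdot,q)$ is grounded, convex and lower semicontinuous;
\item[(b)] the minimum $c_Q(p)=\min_{q\in Q}c(p,q)$ is always attained, and $c_Q$ is convex and lower semicontinuous, with $c_Q^{-1}(0)=Q$.\footnote{The equality $c_Q^{-1}(0)=Q$ is required also when the given set $Q$ is a singleton. This is what Step 6 of the proof in CHMM establishes, and axiom A.4 below needs it.}
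\end{enumerate}
It is a \emph{variational statistical distance} if, moreover, $c(p,q)=0$ exactly when $p=q$. It is \emph{uniquely null} if each of the functions $c(\cdot,q)$ and $c(p,\cdot)$ has at most one zero.

A \emph{lower semicontinuous divergence} is a jointly lower semicontinuous $c:\Delta\times\Delta^\sigma\to[0,\infty]$ that vanishes exactly when $p=q$ and is finite only when $p\in\Delta^{\ll}(\{q\})$.

\paragraph{Tools}
Beyond the facts above, Theorem \ref{thm:one} needs three textbook results.
\begin{enumerate}
\item \emph{Mixture space theorem} (Herstein and Milnor, 1953). On a convex set, a complete and transitive relation that is continuous and risk independent, as defined below, has an affine representation. It is unique up to positive affine transformations.
\item \emph{Separation.} Two disjoint non-empty convex subsets of $B_0$, one of them open, are separated by a nonzero continuous linear functional. A point of $\Delta$ outside a closed convex subset of $\Delta$ is strictly separated from it by some $\varphi\in B_0$.
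\item \emph{Counting.} A standard Borel space has at most $\mathfrak{c}$ measurable sets.
\end{enumerate}

\subsection{Decision theory}

Consequences form a convex subset $X$ of a vector space. The set $\mathcal{F}$ of \emph{acts} consists of the finite-valued measurable maps $f:S\to X$, and contains $X$ as the constant acts. A \emph{preference} is a reflexive and transitive relation $\succsim$ on $\mathcal{F}$ that is:
\begin{enumerate}
\item[(i)] \emph{monotone}: $f\succsim g$ whenever $f(s)\succsim g(s)$ for every $s$;
\item[(ii)] \emph{continuous}: for any $f,g,h$, the weights $\alpha\in[0,1]$ with $\alpha f+(1-\alpha)g\succsim h$ form a closed set, and so do those with $h\succsim\alpha f+(1-\alpha)g$;
\item[(iii)] \emph{non-trivial}: $f\succ g$ for some $f,g$.
\end{enumerate}
It is \emph{unbounded} if, whenever $x\succ y$ in $X$, some $z,z'\in X$ satisfy $\frac12z+\frac12y\succsim x$ and $y\succsim\frac12x+\frac12z'$.

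\section{Models and preferences}

The definitions and axioms of this section are those of CHMM. Below, $f,g,h$ range over $\mathcal{F}$, $x,y,z$ over $X$, and $\alpha$ over $(0,1)$. A non-empty compact set $Q\subseteq\Delta^\sigma$ of structured models is given.

\begin{definition}
A preference $\succsim$ is \emph{rational} if it is complete and \emph{risk independent}: $x\sim y$ implies $\alpha x+(1-\alpha)z\sim\alpha y+(1-\alpha)z$.
\end{definition}

\begin{definition}
A preference $\D$ is a \emph{dominance relation} if:
\begin{enumerate}
\item[a.] it is complete on $X$, and on all of $\mathcal{F}$ when $Q$ is a singleton;
\item[b.] it is \emph{weakly c-independent}: $\alpha f+(1-\alpha)x\D\alpha g+(1-\alpha)x$ implies $\alpha f+(1-\alpha)y\D\alpha g+(1-\alpha)y$;
\item[c.] it is \emph{convex}: each set $\{f:f\D h\}$ is convex.
\end{enumerate}
\end{definition}

A rational preference has an affine utility $u$ on $X$. Let $x_f^p$ be any consequence with $u(x_f^p)=\ip{u(f)}{p}$. Four axioms tie the two preferences to each other and to $Q$.

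\begin{enumerate}
\item[A.1] \emph{Consistency}: if $f\D g$, then $f\succsim g$.
\item[A.2] \emph{Caution}: if $f\D x$ fails, then $x\succsim f$.
\item[A.3] \emph{Objective $Q$-coherence}: if $q(f=g)=1$ for every $q\in Q$, then $f\sim^\ast g$.
\item[A.4] \emph{Subjective $Q$-coherence}: a model $p\in\Delta$ lies in the closed convex hull $\cco Q$ if and only if, for all $f$ and $x$, $x\succ^\ast x_f^p$ implies $x\succ f$.
\end{enumerate}

The last axiom has a convenient analytic form. Suppose that an onto affine $u:X\to\R$ represents both preferences on $X$, and that $f\mapsto I(u(f))$ represents $\succsim$, where $I(t)=t$ on constants. The condition on $p$ in A.4 then says that $t>\ip{\varphi}{p}$ implies $t>I(\varphi)$, for all $t\in\R$ and $\varphi\in B_0$. So A.4 is equivalent to
\begin{equation}\label{eq:A4}
\cco Q=\{p\in\Delta:\ip{\varphi}{p}\geq I(\varphi)\text{ for all }\varphi\in B_0\}
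\end{equation}

\section{Representation with given structured information}

The following is Theorem 1 of CHMM, who state it for standard Borel spaces.

\begin{theorem}\label{thm:one}
Let $(S,\Sigma)$ be a standard Borel space or, more generally, let $|\Sigma|\leq\mathfrak{c}$. Let $Q\subseteq\Delta^\sigma$ be non-empty, compact and convex. For binary relations $\D$ and $\succsim$ on $\mathcal{F}$, conditions (i) and (ii) are equivalent:
\begin{enumerate}
\item[(i)] $\D$ is an unbounded dominance relation, $\succsim$ is a rational preference, and A.1--A.4 hold;
\item[(ii)] for some onto affine $u:X\to\R$ and some variational pseudo-statistical distance $c$ with $\dom c_Q\subseteq\Delta^{\ll}(Q)$, all acts $f,g$ satisfy
\begin{align}
f\D g&\iff I_{c(\cdot,q)}(u(f))\geq I_{c(\cdot,q)}(u(g))\quad\forall q\in Q\label{eq:una}\\
f\succsim g&\iff I_{c_Q}(u(f))\geq I_{c_Q}(u(g))\label{eq:cau}
\end{align}
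\end{enumerate}
A uniquely null $c$ in (ii) can be replaced by a variational statistical distance.
\end{theorem}

The proof is in Appendix \ref{app:one}. Starting from the penalties is its main economy, and there are three others.

First, we take $u$ from $\succsim$, for which risk independence is an axiom, and transfer it to $\D$. There is then no need to derive risk independence for $\D$ or to reconcile two utilities.

Second, a penalty may be listed many times in \eqref{eq:una} without harm. A surjection from $Q$ onto the benchmarks therefore suffices, where CHMM construct a bijection by means of a quotient space and a control measure.

Third, a complete dominance relation is its own cautious completion. This settles the case of a singleton $Q$, for which CHMM invoke the theorem of Maccheroni et al.\ (2006).

\paragraph{The size of the state space}
The hypothesis on $\Sigma$ is used once, to count benchmarks. No proof can simply do without it.

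\begin{proposition}\label{pro:large}
On some measurable space there are a compact convex $Q\subseteq\Delta^\sigma$ and a pair $(\D,\succsim)$ that satisfy condition (i) of Theorem \ref{thm:one} but not condition (ii).
\end{proposition}

\section{Representation with varying structured information}

Now let $(S,\Sigma)$ be arbitrary. Let $\mathcal{Q}$ be a family of non-empty compact subsets of $\Delta^\sigma$, not necessarily convex. Assume that every singleton is a member and that any two models lie in a common member. Each $Q\in\mathcal{Q}$ comes with a pair $(\D_Q,\succsim_Q)$, and $\D_q$ stands for $\D_{\{q\}}$. CHMM call this family of pairs \emph{robust} if each pair satisfies condition (i) of Theorem \ref{thm:one} and:

\begin{enumerate}
\item[A.6] \emph{Monotonicity in $Q$}: if $Q'\subseteq Q$ and $f\D_Qg$, then $f\D_{Q'}g$.
\item[A.7] \emph{Separability}: if $f\D_qg$ for every $q\in Q$, then $f\D_Qg$.
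\item[A.8] \emph{Lower semicontinuity}: each set $\{q\in\Delta^\sigma:x\D_qx_{f,q}\}$ is closed, where $x_{f,q}$ is a consequence with $x_{f,q}\sim^\ast_qf$.
\end{enumerate}

Their Theorem 2 follows from the same steps.

\begin{theorem}\label{thm:two}
The family $\{(\D_Q,\succsim_Q)\}_{Q\in\mathcal{Q}}$ is robust if and only if there are an onto affine $u:X\to\R$ and a lower semicontinuous divergence $c$, convex in $p$, such that \eqref{eq:una} and \eqref{eq:cau} hold for $(\D_Q,\succsim_Q)$ for every $Q\in\mathcal{Q}$. The utility $u$ is unique up to positive affine transformations, and $c$ is unique once $u$ is fixed.
\end{theorem}

\section{Conclusion}

The representation of CHMM rests on an affine utility, the support functions of upper contour sets, and a count. The proof also shows what the axioms identify. For a given $Q$ and $u$, the index $c_Q$ that we construct is determined by the profiles that dominate $0$, while the assignment of penalties to individual models is only a labelling. That assignment becomes unique when $Q$ is allowed to vary.

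\appendix

\section{Proofs and related analysis}

\subsection{Proof of Theorem \ref{thm:one}}\label{app:one}

\subsubsection{From the axioms to the representation}

Assume (i). The convexity of $Q$ and the size of $\Sigma$ play no role until Step 6.

\step{1}{An onto affine $u:X\to\R$ represents both $\succsim$ and $\D$ on $X$.}
The mixture space theorem gives an affine $u$ that represents $\succsim$ on $X$. It is non-constant because $\succsim$ is monotone and non-trivial. By consistency,
\begin{equation}\label{eq:half}
x\D y\implies u(x)\geq u(y)
\end{equation}
Conversely, if $u(x)>u(y)$, then $x\D y$ by \eqref{eq:half} and completeness on $X$. If $u(x)=u(y)$, pick $z$ with a different utility. By the strict case, either $\alpha z+(1-\alpha)x\D y$ for all $\alpha\in(0,1]$, or $x\D\alpha z+(1-\alpha)y$ for all $\alpha\in(0,1]$. In both cases continuity gives $x\D y$.

By unboundedness, if the non-degenerate interval $u(X)$ contains $a>b$, it contains $2a-b$ and $2b-a$. Hence $u(X)=\R$.\hfill$\square$

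\medskip

The map $f\mapsto u(f)$ is thus affine and onto $B_0$. By monotonicity, acts with the same image are indifferent for both preferences. So we regard $\D$ and $\succsim$ as relations on $B_0$. They rank constants in the usual order and inherit the axioms. Weak c-independence, with $\alpha=1/2$, profiles $2\varphi,2\psi$ and constants $0,2t$, gives
\begin{equation}\label{eq:shift}
\varphi\D\psi\iff\varphi+t\D\psi+t
\end{equation}
For $\psi\in B_0$ define
\[
c_\psi(p)=\sup\{-\ip{\eta}{p}:\eta\D\psi\},\qquad J_\psi(\varphi)=\min_{p\in\Delta}\{\ip{\varphi}{p}+c_\psi(p)\}
\]
As the supremum of a non-empty family of continuous affine functions, $c_\psi:\Delta\to(-\infty,\infty]$ is convex and lower semicontinuous. In particular, the minimum is attained.

\step{2}{Each $J_\psi$ is real-valued and, for all $\varphi,\psi\in B_0$ and $t\in\R$,
\begin{equation}\label{eq:key}
J_\psi(\varphi)\geq t\iff\varphi\D\psi+t\tag{$\star$}
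\end{equation}}
By \eqref{eq:shift} we may replace $\varphi$ with $\varphi-t$ and assume $t=0$. If $\varphi\D\psi$, then $c_\psi(p)\geq-\ip{\varphi}{p}$ for all $p$, so $J_\psi(\varphi)\geq0$.

Suppose that $\varphi\D\psi$ fails. By continuity on the segment from $\varphi$ to $\varphi+1$, so does $\varphi+\varepsilon\D\psi$ for some $\varepsilon>0$. By monotonicity and transitivity, the open convex set $O=\{\xi:\max(\xi-\varphi)<\varepsilon\}$ misses the convex set $\{\eta:\eta\D\psi\}$. Take a nonzero linear functional $\ell$ such that
\[
\ell(\xi)\leq\ell(\eta)\qquad\text{whenever }\xi\in O\text{ and }\eta\D\psi
\]
If $\zeta\geq0$, then $\varphi-n\zeta\in O$ for all $n\in\mathbb{N}$, which forces $\ell(\zeta)\geq0$. After rescaling, then, $\ell=\ip{\cdot}{p}$ with $p\in\Delta$. The choice $\xi=\varphi+\varepsilon/2$ gives $\ip{\varphi}{p}+\varepsilon/2\leq-c_\psi(p)$, so $J_\psi(\varphi)<0$. This proves \eqref{eq:key}.

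Finally, $\varphi\D\psi+t$ requires $\max\varphi\geq\min\psi+t$, so $J_\psi(\varphi)<\infty$.\hfill$\square$

\medskip

Thus $J_\psi=I_{c_\psi}$. Let $\Psi=\{\psi\in B_0:J_\psi(0)=0\}$ be the set of benchmarks whose penalty is grounded.

\step{3}{We have $0\in\Psi$ and $c_0\leq c_\psi$ for all $\psi\in\Psi$. Moreover, $\varphi\D\chi$ if and only if $J_\psi(\varphi)\geq J_\psi(\chi)$ for all $\psi\in\Psi$.}
By \eqref{eq:key}, $J_0(0)=0$. If $\psi\in\Psi$, then \eqref{eq:key} gives $0\D\psi$. So $\eta\D0$ implies $\eta\D\psi$, and $c_0\leq c_\psi$.

Again by \eqref{eq:key}, $J_{\psi+t}=J_\psi-t$. Hence every $J_\psi$ differs by a constant from one with benchmark in $\Psi$, and in the last claim we may let $\psi$ range over $B_0$. If $\varphi\D\chi$, then $\varphi\D\chi\D\psi+J_\psi(\chi)$, so $J_\psi(\varphi)\geq J_\psi(\chi)$. Conversely, the choice $\psi=\chi$ gives $J_\chi(\varphi)\geq J_\chi(\chi)\geq0$, so $\varphi\D\chi$.\hfill$\square$

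\step{4}{$J_0$ represents $\succsim$. If $\D$ is complete, $J_0$ represents $\D$ as well.}
Of $J_0$ we use only that $\varphi\D t\iff J_0(\varphi)\geq t$. Let $t=J_0(\varphi)$. Consistency gives $\varphi\succsim t$. Caution gives $t+\varepsilon\succsim\varphi$ for all $\varepsilon>0$, and so $t\succsim\varphi$ by continuity. Thus $\varphi\sim J_0(\varphi)$, which proves the first claim. If $\D$ is complete, the pair $(\D,\D)$ satisfies consistency and caution, and the same argument applies to it.\hfill$\square$

\step{5}{$c_0^{-1}(0)=\cco Q$ and $\dom c_0\subseteq\Delta^{\ll}(Q)$.}
We have
\begin{equation}\label{eq:conj}
c_0(p)=\sup_{\varphi\in B_0}\{J_0(\varphi)-\ip{\varphi}{p}\}
\end{equation}
Here ``$\geq$'' follows from the definition of $J_0$, and ``$\leq$'' holds because $J_0(\eta)\geq0$ when $\eta\D0$. Since $c_0\geq0$, its zeros are the $p$ with $\ip{\cdot}{p}\geq J_0$. By Step 4 and \eqref{eq:A4}, they form the set $\cco Q$.

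If $q(A)=0$ for all $q\in Q$, then A.3 gives $-n1_A\D0$. So $c_0(p)\geq np(A)$ for all $n$, and $c_0(p)<\infty$ forces $p(A)=0$.\hfill$\square$

\step{6}{Condition (ii) holds.}
If $Q=\{q\}$, set $c(\cdot,q)=c_0$. Then \eqref{eq:una} holds by Step 4.

Otherwise $Q$ contains a segment, so $|Q|\geq\mathfrak{c}$. A simple function is specified by a finite list of numbers and events, so $|\Psi|\leq|B_0|\leq\mathfrak{c}$. Take any surjection $q\mapsto\psi_q$ from $Q$ onto $\Psi$ and set $c(\cdot,q)=c_{\psi_q}$. Then \eqref{eq:una} holds by Step 3.

In both cases the functions $c(\cdot,q)$ are grounded, convex and lower semicontinuous, and $c_0$ is the least of them. Hence $c_Q=c_0$, with the minimum attained. Step 4 gives \eqref{eq:cau}. Since $\cco Q=Q$, Step 5 gives the remaining requirements on $c_Q$.\hfill$\square$

\subsubsection{From the representation to the axioms}

That (ii) implies (i) is the case $\Gamma=\{c(\cdot,q):q\in Q\}$ of the next lemma. It assumes no convexity, so that we can use it again.

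\begin{lemma}\label{lem:conv}
Let $Q\subseteq\Delta^\sigma$ be non-empty and compact, and let $u:X\to\R$ be onto and affine. Let $\Gamma$ be a non-empty set of grounded lower semicontinuous functions on $\Delta$, with a single element if $Q$ is a singleton. Suppose that $\ug=\inf\Gamma$ is lower semicontinuous, $\ug^{-1}(0)=Q$ and $\dom\ug\subseteq\Delta^{\ll}(Q)$. Let $f\D g$ mean that $I_\gamma(u(f))\geq I_\gamma(u(g))$ for all $\gamma\in\Gamma$, and let $f\mapsto I_{\ug}(u(f))$ represent $\succsim$. Then condition (i) holds.
\end{lemma}

\noindent\textbf{Proof} All these functionals are monotone and continuous, and they fix constants. So both relations are preferences represented by $u$ on $X$, whence they are risk independent and unbounded. The completeness requirements are clear. Convexity of $\D$ follows from the concavity of $I_\gamma$, and weak c-independence from $I_\gamma(\varphi+t)=I_\gamma(\varphi)+t$.

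Exchanging infima gives $I_{\ug}=\inf_{\gamma\in\Gamma}I_\gamma$, which yields A.1 and A.2. Axiom A.3 holds because $\dom\gamma\subseteq\dom\ug\subseteq\Delta^{\ll}(Q)$ for every $\gamma\in\Gamma$.

It remains to check \eqref{eq:A4} for $I=I_{\ug}$. Its right side is closed and convex and contains $Q$, so it contains $\cco Q$. Let $p\notin\cco Q$. Separating, and subtracting a constant, we find $\varphi$ with $\ip{\varphi}{p}<0<\ip{\varphi}{q}$ for all $q\in Q$. The compact set $K=\{r\in\Delta:\ip{\varphi}{r}\leq0\}$ misses $Q$, so $\ug\geq\varepsilon$ on $K$ for some $\varepsilon>0$. Rescale $\varphi$ so that $\|\varphi\|_\infty\leq\varepsilon$, which leaves $K$ unchanged. Then $\ip{\varphi}{r}+\ug(r)\geq0$ both on and off $K$. Hence $I_{\ug}(\varphi)\geq0>\ip{\varphi}{p}$, and $p$ is not in the right side of \eqref{eq:A4}.\hfill$\blacksquare$

\subsubsection{Unique nullity}

Let $c$ be as in (ii) and put $Z=\{(p,q):c(p,q)=0\}$. By (b) the first projection of $Z$ has image $Q$, and by (a) so does the second. Unique nullity says that both projections are injective. So $Z$ is the graph of a bijection $\pi:Q\to Q$. The function $\tilde c(p,q)=c(p,\pi(q))$ vanishes exactly when $p=q$. It only permutes the penalties $c(\cdot,q)$, so it still satisfies (ii). The proof of Theorem \ref{thm:one} is complete.\hfill$\blacksquare$

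\subsection{Proof of Theorem \ref{thm:two}}

We use two more textbook facts. First, if a jointly lower semicontinuous function is minimized over a compact factor, the minimum is attained and is lower semicontinuous in the other variable. Second, by the Fenchel--Moreau theorem, a grounded, convex and lower semicontinuous $\gamma$ satisfies $\gamma(p)=\sup_\varphi\{I_\gamma(\varphi)-\ip{\varphi}{p}\}$. The second fact is needed only for uniqueness.

\smallskip

``Only if.'' Step 1 gives a utility $u_Q$ for each pair. If $Q'\subseteq Q$, then by A.6 implication \eqref{eq:half} holds for $\D_Q$ and $u_{Q'}$. The argument that follows \eqref{eq:half} shows that $u_{Q'}$ represents $\D_Q$ on $X$. So nested members of $\mathcal{Q}$ rank $X$ alike. Each member contains a singleton and any two singletons lie in a common member, so one $u$ serves for all.

For $q\in\Delta^\sigma$, let $c(\cdot,q)$ and $W_q$ be the functions $c_0$ and $J_0$ built from $\D_q$ and $u$. By Steps 3--5, $W_q$ represents $\D_q$, and $c(\cdot,q)$ is non-negative and convex, vanishes exactly at $q$, and is finite only on $\Delta^{\ll}(\{q\})$. Since $u(x_{f,q})=W_q(u(f))$, axiom A.8 says that each map $q\mapsto W_q(\varphi)$ is lower semicontinuous. By \eqref{eq:conj}, $c$ is a supremum of jointly lower semicontinuous functions. So it is a lower semicontinuous divergence.

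Axioms A.6 and A.7 give \eqref{eq:una}. In particular,
\[
\varphi\D_Qt\iff\inf_{q\in Q}W_q(\varphi)\geq t\iff I_{c_Q}(\varphi)\geq t
\]
and the argument of Step 4 gives \eqref{eq:cau}.

\smallskip

``If.'' By the first fact, $c_Q$ is lower semicontinuous with the minimum attained. So its zero set is $Q$ and its domain lies in $\Delta^{\ll}(Q)$, and Lemma \ref{lem:conv} applies to each pair. Axioms A.6 and A.7 follow from \eqref{eq:una}. The first fact also makes $q\mapsto I_{c(\cdot,q)}(\varphi)$ lower semicontinuous, which is A.8.

\smallskip

Uniqueness of $u$ is part of the mixture space theorem. Given $u$, the preferences determine $I_{c(\cdot,q)}(u(f))=u(x_{f,q})$ for all $f$. By the second fact they determine $c(\cdot,q)$.\hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pro:large}}

Take a set $T$ with $|T|>2^{\mathfrak{c}}$. Let $S=\{0,1\}^T$ carry the product $\sigma$-algebra and the law $\mu$ of independent fair coins. Put $A_k=\{s:s_k=1\}$, fix $o\in T$, and let $Q$ be the segment joining $\mu$ and $\mu(\cdot\mid A_o)$. Let $X=\R$ and let $u$ be the identity.

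For $r\in\Delta^{\ll}(Q)$, let $\gamma_r$ equal $0$ on $Q$, $1$ on $\{r\}\setminus Q$, and $\infty$ elsewhere. The infimum of these functions is $0$ on $Q$, $1$ on the rest of the closed set $\Delta^{\ll}(Q)$, and $\infty$ elsewhere. So Lemma \ref{lem:conv} provides a pair that satisfies (i), with
\[
I_{\gamma_r}(\varphi)=\min\left\{\min_{q\in Q}\ip{\varphi}{q},\ \ip{\varphi}{r}+1\right\}
\]
Let $\varphi_k=-4\cdot1_{A_k}$. For distinct $j,k\in T\setminus\{o\}$ and $r=\mu(\cdot\mid A_k)$, independence gives $I_{\gamma_r}(\varphi_k)=-3$ and $I_{\gamma_r}(\varphi_j)=-2$. Hence $\D$ has more than $2^{\mathfrak{c}}$ indifference classes. A relation of the form \eqref{eq:una} has at most $|\R^Q|=2^{\mathfrak{c}}$, so (ii) fails.\hfill$\blacksquare$

\end{document}
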